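\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Constant Price of Anarchy for Resource-Aware Cost-Sharing\\ with and without Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scheduling games in which selfish users choose among machines with load-dependent costs, and each machine charges its users without knowing who else is in the system. Gkatzelis, Pountourakis, and Sgouritsa (EC 2021) considered cost functions that grow by a bounded factor with each job. They obtained a constant price of anarchy (PoA) when two users are known to be present, and a logarithmic expected PoA when users arrive independently with known probabilities.

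We remove both the logarithm and the restriction on the costs. For arbitrary non-decreasing cost functions, we give stable mechanisms with constant expected PoA under independent arrivals, and with constant PoA when a single user is known to be present. We then show that bounded cost functions require no prior at all. If one job can multiply the cost of a nonempty machine by at most $\beta$, the best PoA of a stable prior-free mechanism is $\Theta(\beta)$. Thus either prior information or bounded growth suffices for a constant PoA, and one cannot drop both.
\end{abstract}

\section{Introduction}

A system has a set $M$ of machines and a universe $\mathcal N$ of potential users. Some subset of the users shows up, and each of them sends one job to a machine of her choice. The cost of a machine depends on its load and must be covered by its users. The rule that determines their shares induces a game. The designer wants this game to have a pure Nash equilibrium, and wants the total payment in every equilibrium to be close to the cost of an optimal schedule. The worst ratio between the two is the \emph{price of anarchy} (PoA).

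What the designer can achieve depends on what the rule may observe. A \emph{resource-aware} mechanism knows all the machines and their cost functions, but on each machine it sees only the users who chose that machine. Christodoulou, Gkatzelis, and Sgouritsa~\cite{CGS17} showed that such mechanisms achieve a constant PoA for convex and concave costs. For general costs and $n$ users they proved a lower bound of $\Omega(\sqrt n)$.

Gkatzelis, Pountourakis, and Sgouritsa~\cite{GPS21} went beyond convex and concave costs by combining two assumptions. The first is that the costs are \emph{$\beta$-bounded} for a constant $\beta$, meaning that $c(\ell+1)\le\beta c(\ell)$ for all $\ell\ge1$. The second is that the designer has prior information about the users. If two given users always participate, their mechanism has constant PoA. If users arrive independently with known probabilities, they obtain an expected PoA of $O(\log\tilde n)$, where $\tilde n$ is the expected number of users. Both bounds hide a factor of $\beta^3$, which comes from rounding the costs. We show that the logarithm is unnecessary, and that each of the two assumptions is enough without the other.

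\subsection{Our Results}

All our mechanisms are deterministic and \emph{stable}: a pure Nash equilibrium exists for every set of users. As in~\cite{GPS21}, they may overcharge, and all overcharges count toward the PoA. We have not optimized the constants.

\paragraph{Games with one known user.}
Our first mechanism gives each user $i$ a weight $w_i\in(0,1]$. For arbitrary non-decreasing costs and every nonempty set $S$ of participants, its PoA is at most
\[
16\cdot\frac{4+\sum_{i\in S}w_i}{\max_{i\in S}w_i}\,.
\]
Placing almost all the weight on one user gives the following (Corollary~\ref{cor:one}).

\medskip\noindent{\bf Theorem:} If one given user always participates, there is a stable resource-aware mechanism with PoA at most $81$ for arbitrary non-decreasing cost functions.

\paragraph{Games with stochastic user arrivals.}
Letting the weights decay with the cumulative arrival probability gives our main result (Theorem~\ref{thm:stoc}).

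\medskip\noindent{\bf Theorem:} If users arrive independently with known, possibly different, probabilities, there is a stable resource-aware mechanism with expected PoA at most $176$ for arbitrary non-decreasing cost functions.

\paragraph{Games with no prior information.}
A second mechanism handles the cost functions of~\cite{GPS21} for adversarially chosen users, with the optimal dependence on $\beta$ (Corollary~\ref{cor:beta} and Theorem~\ref{thm:lower}).

\medskip\noindent{\bf Theorem:} For $\beta$-bounded cost functions, there is a stable prior-free resource-aware mechanism with PoA at most $273\beta$. No such mechanism has PoA below $\beta/2$.

\medskip
The upper bound holds for every set of users, and hence under every prior, however correlated. The same mechanism has PoA at most $273$ for capacitated constant costs with capacities at least $2$. The corresponding result of~\cite{GPS21} needs capacities at least $4$ and two known users. Letting $\beta$ grow in the lower bound shows that the one known user in our first theorem cannot be dispensed with.

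\paragraph{Technical obstacles.}
A large efficient machine may stay empty because nobody pays enough elsewhere to prefer opening it alone. Following~\cite{GPS21}, we counter this with \emph{enforcers}, users who are deliberately charged a lot, and we steer the equilibria toward the output of an online algorithm. Three new ingredients are needed.

First, a machine of capacity one has no room for the pair of enforcers used in~\cite{GPS21}. We design an online algorithm whose output is supported by non-decreasing prices, so that ordinary users follow a single enforcer.

Second, making the absence of all enforcers unlikely enough takes logarithmically many of them, and paying for them is the source of the $O(\log\tilde n)$ bound. We instead make every user a partial enforcer, whose strength is her weight. The total weight stays bounded in expectation, and the guarantee degrades gradually when the strong users are absent.

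Third, without a prior no user can be chosen in advance. We attach the enforcing role to certain loads of certain machines, arranged in a chain in which completing one link forces some user to start the next.

\subsection{Related Work}

Chen, Roughgarden, and Valiant~\cite{CRV10} initiated the design of stable cost-sharing protocols with small PoA, and von Falkenhausen and Harks~\cite{vFH13} studied this question for parallel machines with general costs. The resource-aware model was introduced by Christodoulou and Sgouritsa~\cite{CS16} for network design. It was applied to scheduling, with overcharging, in~\cite{CGS17}, and to networks with convex or concave costs in~\cite{CGLS20}.

The closest work is~\cite{GPS21}. Besides the model, the enforcers, and the use of an online algorithm, we take from it the idea of penalties equal to the algorithm's cumulative cost. Section~\ref{sec:free} also builds on its \textsc{Delayed-OPT} algorithm, its use of small ordered charges, and its device of charging two users just after a step of the cost function is filled. Charging users by their rank in a fixed order goes back to~\cite{Mou99,CRV10}. Our online algorithm combines the classical density rule for knapsack problems with budget doubling, as in online bidding~\cite{CKNY08}.

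For arbitrary costs, Gkatzelis, Kollias, Sgouritsa, and Tan~\cite{GKST22} use a prediction $\hat n$ of the number of users to obtain a PoA of $4\min\{|n-\hat n|+1,n\}$, even on series-parallel networks. Under independent arrivals this gives an expected PoA of $O(1+\sqrt{\tilde n})$.

\section{Preliminaries}

The set $M$ and the universe $\mathcal N$ are finite, and $N=|\mathcal N|$. None of our upper bounds depends on their sizes. Machine $j$ has a non-decreasing cost function $c_j:\{0,1,2,\dots\}\to[0,\infty]$ with $c_j(0)=0$. For a load vector $x$ we write $|x|=\sum_jx_j$, and we let
\[
\opt(n)=\min\Big\{\sum_jc_j(x_j):|x|=n\Big\}.
\]
We assume $\opt(N)<\infty$, so that the ratios below are defined.

{\bf Resource-Aware Mechanisms.}
A mechanism specifies a share $\xi_{ij}(Q)\ge0$ for every machine $j$, set $Q\subseteq\mathcal N$, and user $i\in Q$, such that $\sum_{i\in Q}\xi_{ij}(Q)\ge c_j(|Q|)$. The shares may depend on $\mathcal N$, on all the cost functions, and on the prior if there is one. In the game of a set $S\subseteq\mathcal N$, each user of $S$ picks a machine. If $Q$ is the set that picks $j$, then $i\in Q$ pays $\xi_{ij}(Q)$.

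{\bf Stability and Price of Anarchy.}
An \emph{equilibrium} is a profile in which no user can pay strictly less by changing her machine. A mechanism is \emph{stable} if the game of every $S$ has an equilibrium. We write $\poa(S)$ for the largest total payment in an equilibrium divided by $\opt(|S|)$, with $0/0=1$. The PoA of a mechanism is the supremum of $\poa(S)$ over all admissible systems and sets $S$. Its expected PoA under a prior $P$ is the supremum of $\E_{S\sim P}[\poa(S)]$ over all admissible machines and costs.

{\bf Classes of Cost Functions.}
A cost function is \emph{2-step} if every positive finite value that it takes is taken at two or more loads. This includes the 4-step functions of~\cite{GPS21}. It also includes the \emph{capacitated constant} functions, which are constant up to a capacity and infinite beyond it, whenever the capacity is at least $2$. If $c$ is $\beta$-bounded, then $c'(\ell)=c(2\lceil\ell/2\rceil)$ is 2-step and satisfies $c\le c'\le\beta c$.

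{\bf Global Ordering.}
Each mechanism uses a fixed total order $\prec$ on $\mathcal N$. The words \emph{first}, \emph{last}, \emph{before}, and \emph{after}, applied to users, refer to this order.

\section{Online Scheduling Algorithm}

A \emph{slot} is a pair $(j,\ell)$ with $1\le\ell\le N$. It is \emph{free} if $c_j(\ell)=0$ and \emph{infinite} if $c_j(\ell)=\infty$. Let $f$ be the number of free slots. Let $\bar c_j(\ell)$ be $c_j(\ell)$ rounded up to an integer power of $2$, with $0$ and $\infty$ unchanged.

The algorithm lists the free slots, and then lists the other finite slots in groups called \emph{segments}. It keeps the number $x_j$ of listed slots of each machine, and starts with $Z_0=0$. Iteration $s=1,2,\dots$ is as follows.
\begin{enumerate}
\item Let $d_s=\min\{\bar c_j(x_j+1):x_j<N\}$. Stop if there is no such finite value.
\item A pair $(j,b)$ is a \emph{candidate} if $x_j<b\le N$ and $\bar c_j(b)\le\max\{Z_{s-1},d_s\}$. Choose a candidate minimizing $\bar c_j(b)/(b-x_j)$.
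\item Segment $s$ consists of the slots $x_j+1,\dots,b$ of machine $j$. Its \emph{length} is $t_s=b-x_j$ and its \emph{charge} is $\gamma_s=\bar c_j(b)$. Set $Z_s=Z_{s-1}+\gamma_s$ and $x_j=b$.
\end{enumerate}
For $f<n\le N$, let $s(n)$ be the segment containing the $n$th listed slot, and let $Z(n)=Z_{s(n)}$.

The values $d_s$ will serve as prices. The next lemma says that they are monotone, and that each segment can be paid for by charging $d_s$ to some of its users.

\begin{lemma}\label{lem:prices}
The sequence $d_s$ is non-decreasing, and $\gamma_s/t_s\le d_s\le\gamma_s$ for every $s$. Every segment ends at the last slot of its machine that has rounded cost $\gamma_s$. In particular, the charges of the segments of one machine are distinct powers of $2$.
\end{lemma}
\begin{proof}
The loads $x_j$ only increase, so $d_s$ does not decrease. Every candidate has rounded cost at least $d_s$. The slot that defines $d_s$ is a candidate with ratio $d_s$. Finally, a candidate that can be extended at the same rounded cost does not minimize the ratio.
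\end{proof}

\begin{theorem}\label{thm:online}
For $f<n\le N$ we have $Z(n)\le16\,\opt(n)$.
\end{theorem}
\begin{proof}
Let $y$ be an optimal load vector for $n$ jobs, $V_j=\bar c_j(y_j)$, and $V=\sum_jV_j$. Then $0<V\le2\,\opt(n)$. While fewer than $n$ slots are listed, some machine has $x_j<y_j$, so the algorithm continues and $d_s\le V$. Put $\sigma=s(n)$. It suffices to prove $Z_{\sigma-1}\le4V$, because then $\gamma_\sigma\le4V$ and $Z_\sigma\le8V$.

We may assume $Z_{\sigma-1}\ge V$. Let $\rho$ be the first index with $Z_\rho\ge V$. Then $\gamma_\rho\le V$, so $Z_\rho\le2V$. Let $I=\{s:\rho<s<\sigma\}$, which we may assume is nonempty, and let $\lambda=\max_{s\in I}\gamma_s/t_s$. In every iteration of $I$, the pair $(j,y_j)$ is a candidate whenever the current load of $j$ is below $y_j$.

Let $x$ be the load vector after iteration $\sigma-1$, and let $G_j$ be the total charge of the segments of $I$ on machine $j$. We claim that
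\begin{equation}\label{eq:machine}
G_j\le2V_j+\lambda(x_j-y_j).
\end{equation}
By Lemma~\ref{lem:prices}, the segments of $j$ that end strictly below $y_j$ have charges that are distinct powers of $2$ smaller than $V_j$. These charges sum to at most $V_j$.

If $x_j<y_j$, this gives $G_j\le V_j$. Comparing with the candidate $(j,y_j)$ in the iteration that attains $\lambda$ gives $\lambda\le V_j/(y_j-x_j)$, and~\eqref{eq:machine} follows.

If $x_j\ge y_j$, consider any other segment $s\in I$ of $j$, with slots $a+1,\dots,b$. If $a\ge y_j$, then $\gamma_s\le\lambda(b-a)$. At most one segment has $a<y_j\le b$. For it, $\gamma_s/t_s\le V_j/(y_j-a)$, so
\[
\gamma_s=\frac{\gamma_s}{t_s}(y_j-a)+\frac{\gamma_s}{t_s}(b-y_j)\le V_j+\lambda(b-y_j).
\]
Adding these bounds proves~\eqref{eq:machine}.

Since $|x|<n=|y|$, summing~\eqref{eq:machine} over $j$ gives $Z_{\sigma-1}-Z_\rho\le2V$.
\end{proof}

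\section{Resource-Aware Mechanism for Games with One Known User}\label{sec:weighted}

In this section the cost functions are arbitrary. We define the mechanism for general weights $w_i\in(0,1]$, since we need them again for stochastic arrivals. The order $\prec$ sorts the users by non-decreasing weight, with ties broken in a fixed way. For nonempty $S$, let $W(S)=\sum_{i\in S}w_i$ and $w(S)=\max_{i\in S}w_i$.

For finite $\tau\ge Z_1$, let $d(\tau)=d_s$, where $s$ is the last segment with $Z_s\le\tau$. Put $d(0)=0$ and $d(\infty)=\infty$. By Lemma~\ref{lem:prices}, $d$ is non-decreasing and $d(\tau)\le\tau$. Hence
\[
F_i(\tau)=d(\tau)+w_i\tau
\]
is strictly increasing in $\tau$. In each segment $s$ we \emph{mark} $\mu_s=\min\{t_s,\max\{2,\lceil\gamma_s/d_s\rceil\}\}$ slots, including the first and the last. Lemma~\ref{lem:prices} gives
\begin{equation}\label{eq:marks}
\gamma_s\le\mu_sd_s\le2\gamma_s.
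\end{equation}

\paragraph{Protocol.}
Let $Q$ be the set of users on machine $j$. They occupy its slots $1,\dots,|Q|$ in the order $\prec$. A segment is \emph{complete} if all its slots are occupied, and \emph{partial} if some but not all are. The \emph{level} of user $i\in Q$ is
\[
\tau_i=\begin{cases}
0&\text{in a free slot,}\\
Z_s&\text{in a complete segment $s$,}\\
Z_s/w(Q)&\text{in a partial segment $s$,}\\
\infty&\text{in an infinite slot.}
\end{cases}
\]
User $i$ pays $F_i(\tau_i)$ if she is in a marked slot of a complete segment, or if she is the first or last user of a partial segment. Otherwise she pays $w_i\tau_i$.

The shares cover the cost. Indeed, suppose that the last user is in segment $s$, so that $c_j(|Q|)\le\gamma_s$. If $s$ is complete, its marked users pay at least $\gamma_s$ by~\eqref{eq:marks}. If $s$ is partial, the last user has weight $w(Q)$ and alone pays at least $Z_s\ge\gamma_s$.

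We will repeatedly use the following consequence of the definition: \emph{user $i$ pays at most $F_i(\tau_i)$, with equality if she is first in her segment or last on her machine.}

\begin{theorem}\label{thm:weighted}
For arbitrary cost functions and every nonempty $S\subseteq\mathcal N$,
\[
\poa(S)\le16\,\frac{W(S)+4}{w(S)}\,.
\]
\end{theorem}
\begin{proof}
Fix an equilibrium and let $n=|S|$. If $n\le f$, any user outside the free slots could move to a machine with a vacant free slot and pay $0$. So all payments are $0$. Assume now that $n>f$. Let $e$ be the last user of $S$, and let $T=Z(n)/w(S)$.

\emph{The level of $e$ is at most $T$.} If we remove $e$, one of the first $n$ listed slots is vacant. The slots of each machine are listed in increasing order, so the next vacant slot of some machine is among the first $n$. By choosing that machine, which may be her own, $e$ gets this slot and a level of at most $T$. She currently pays $F_e(\tau_e)$, so $\tau_e\le T$.

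\emph{Every level is at most $T$.} On each machine the last user has the largest level. Let $i\ne e$ be the last user of some machine, and suppose that she moves to the machine of $e$. Since $i\prec e$, she gets the present slot of $e$ or an earlier one, and the largest weight on that machine does not change. Her new level is therefore at most $\tau_e$. The equilibrium condition gives $F_i(\tau_i)\le F_i(\tau_e)$, so $\tau_i\le T$.

\emph{At most one segment is partial.} Suppose that $s\ne s'$ are partial, with last users $i\prec i'$. They lie on different machines. If $i$ joins $i'$, her level is at most $Z_{s'}/w_{i'}$. If $i'$ joins $i$, her level is at most $Z_s/w_{i'}$. Neither move is profitable, so
\[
\frac{Z_s}{w_i}\le\frac{Z_{s'}}{w_{i'}}\le\frac{Z_s}{w_{i'}}\le\frac{Z_s}{w_i}.
\]
Thus $Z_s=Z_{s'}$, a contradiction.

We now add up the payments. The terms $w_i\tau_i$ sum to at most $W(S)T$. Every complete segment has $Z_s\le T$, so the charges of the complete segments sum to at most $T$. By~\eqref{eq:marks}, their terms $d(\tau_i)$ sum to at most $2T$. The partial segment adds at most $2d(T)\le2T$. The total is at most $(W(S)+4)T$, and Theorem~\ref{thm:online} finishes the proof.
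\end{proof}

The online schedule itself need not be an equilibrium, because a user of small weight may refuse to pay for a partial segment. We therefore let the last few users skip ahead in the list.

\begin{theorem}\label{thm:weightedstable}
The protocol is stable for every choice of weights.
\end{theorem}
\begin{proof}
Let $n=|S|$. If $n\le f$, put everyone in free slots. Otherwise let $\sigma=s(n)$ and $T=Z_\sigma/w(S)$. We place the users in the order $\prec$, starting with the free slots. We then scan the segments with $Z_s\le T$ in increasing order. If all earlier segments of the same machine have been filled and at least $t_s$ users are unplaced, we fill $s$ with the next $t_s$ users. Otherwise we skip $s$.

All segments before $\sigma$ are filled, and at most $t_\sigma$ users remain when $\sigma$ is reached. So if users are left after the scan, then $\sigma$ was skipped and there are fewer than $t_\sigma$ of them. We put them in $\sigma$. They include the last user of $S$, so their level is $T$. Every level is now at most $T$.

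Users in free slots pay nothing. Let $i$ have level $\tau>0$, and suppose that she moves to another machine $j$. The users of $j$ who precede her occupy exactly its free slots and some whole segments. So she gets either an infinite slot or the first slot of a segment $s$, namely the first segment of $j$ that was not filled before she was placed. In the latter case she pays $F_i(\tau')$, where $\tau'\ge Z_s$ is her new level. It suffices to show that $\tau'\ge\tau$.

This is clear if $Z_s\ge\tau$. If $Z_s<\tau$, then $s$ was scanned before $i$ was placed. It was skipped although the earlier segments of $j$ were filled, so fewer than $t_s$ users were unplaced at that time. These include $i$ and all users of $j$ who come after her. Hence $s$ is partial after the move, and $\tau'\ge Z_s/w(S)$. Only segments $s\ge\sigma$ are skipped, so $\tau'\ge T\ge\tau$.
\end{proof}

\begin{corollary}\label{cor:one}
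If one given user always participates, there is a stable mechanism with PoA at most $81$ for arbitrary cost functions.
\end{corollary}
\begin{proof}
Give that user weight $1$ and every other user weight $1/(16N)$. Then $w(S)=1$ and $W(S)\le17/16$.
\end{proof}

\section{Resource-Aware Mechanism for Games with Stochastic Arrivals}

We keep the protocol of Section~\ref{sec:weighted} and change only the weights. By Theorem~\ref{thm:weightedstable}, an equilibrium exists for every realization.

\begin{theorem}\label{thm:stoc}
Suppose that each user $i$ arrives independently with a known probability $p_i$. There is a stable mechanism with expected PoA at most $176$ for arbitrary cost functions.
\end{theorem}
\begin{proof}
Number the users $1,\dots,N$ arbitrarily, and define
\[
w_i=\prod_{k<i}(1-p_k/2)\qquad(1\le i\le N+1).
\]
Since $p_kw_k=2(w_k-w_{k+1})$, we have $\sum_{k\ge i}p_kw_k\le2w_i$.

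Let $A_i$ be the event that $i$ is the smallest number in $S$. On $A_i$ we have $w(S)=w_i$, and independence gives
\[
\E[W(S)\mid A_i]=w_i+\sum_{k>i}p_kw_k\le3w_i.
\]
Moreover, $1-p\le(1-p/2)^2$ implies $\Pr[A_i]=p_i\prod_{k<i}(1-p_k)\le p_iw_i^2$. By Theorem~\ref{thm:weighted},
\[
\E[\poa(S)]\le\Pr[S=\emptyset]+\sum_i\Pr[A_i]\Big(48+\frac{64}{w_i}\Big)\le48+64\sum_ip_iw_i\le176.\qedhere
\]
\end{proof}

Independence can be replaced by knowing the number of users up to a constant factor.

\begin{theorem}\label{thm:corr}
For every distribution $P$ on nonempty subsets of $\mathcal N$ and every $\nu>0$, there is a stable mechanism whose expected PoA for arbitrary cost functions is
$O\big(\E_{S\sim P}\big[\,|S|/\nu+(\nu/|S|)^2\,\big]\big)$.
\end{theorem}
\begin{proof}
Let $w_i=(1+X_i)^{-2}$, where the $X_i$ are independent exponential variables with mean $\nu$. Fix $S$. The variable $X=\min_{i\in S}X_i$ is exponential with mean $\theta=\nu/|S|$, so $\E[1/w(S)]=1+2\theta+2\theta^2$. Given $X$ and the user who attains it, each other $X_i$ with $i\in S$ has density at most $1/\nu$ on $[X,\infty)$. Its expected weight is thus at most $1/(\nu(1+X))$. Hence
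\[
\E[W(S)/w(S)]\le1+\E[1+X]/\theta=2+1/\theta.
\]
By Theorem~\ref{thm:weighted}, the expectation of $\poa(S)$ over the weights is $O(1/\theta+\theta^2)$. Average over $S\sim P$ and fix weights that do at least as well as the average.
\end{proof}

\section{Resource-Aware Mechanism for Games with No Prior}\label{sec:free}

We now assume nothing about the participants, and $\prec$ is arbitrary. We first treat 2-step functions, and then determine the best PoA for $\beta$-bounded functions up to a constant factor.

\subsection{2-Step Cost Functions}

Loads above $N$ never occur, so we may redefine $c_j(N+1)=c_j(N)$ and $c_j(\ell)=\infty$ for $\ell>N+1$. The functions remain 2-step. We scale them so that every positive cost is at least $1$. A load of a machine is \emph{free} if its cost is $0$, and \emph{infinite} if its cost is $\infty$. In particular, load $0$ is free.

{\bf Phases.}
Let $L_j^{-1}$ be the largest free load of $j$. For $k\ge0$, let $U_j^k$ be the largest load of $j$ with cost at most $2^k$, and let $y^k$ maximize $|y|$ subject to $\sum_jc_j(y_j)\le2^k$. We define vectors $L^k$ with $L^{k-1}\le L^k\le U^k$ inductively. Call $j$ \emph{eligible} in phase $k$ if $L_j^{k-1}<U_j^k$.
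\begin{itemize}
\item If at most two machines are eligible, the phase is \emph{short}. We set $L^k=U^k$ and call the eligible machines the \emph{buffers} of the phase.
\item Otherwise the phase is \emph{long}. We choose three distinct eligible machines: a \emph{bait} $b_k$, a \emph{buffer} $u_k$, and a \emph{spare} $o_k$. If phase $k-1$ was also long, we require
\begin{equation}\label{eq:distinct}
b_k\notin\{b_{k-1},o_{k-1}\}\qquad\text{and}\qquad u_k\ne o_{k-1}.
\end{equation}
This is possible by choosing $b_k,u_k,o_k$ in that order. We set $L_j^k=U_j^k$ for these three machines, and $L_j^k=\max\{L_j^{k-1},y_j^k\}$ for the others.
\end{itemize}
In both cases $L^k\ge y^k$. Writing $n_k=|L^k|$, we get for $k\ge0$ that
\begin{equation}\label{eq:opt}
n>n_k\quad\Longrightarrow\quad\opt(n)>2^k.
\end{equation}

{\bf Runs and blocks.}
The loads $L_j^{k-1}+1,\dots,L_j^k$ form the \emph{run} of $j$ in phase $k$. Every load of positive finite cost lies in exactly one run, and so has a phase. Each $L_j^k$ is the last load of $j$ with its cost, because this holds for $U_j^k$ and, by maximality, for $y_j^k$. The 2-step property therefore implies that every nonempty run has length at least $2$.

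A run is \emph{ordinary} if its machine is neither the bait nor a buffer of its phase. In particular, the run of the spare is ordinary. We split each ordinary run into consecutive \emph{blocks} of length $2$ or $3$. The last load of a block is \emph{settled}, and its other loads are \emph{unsettled}. All loads of a bait run except the last are \emph{armed}.

{\bf Grades.}
A load $\ell$ of machine $j$ in phase $k$ has an integer \emph{grade}, given by the following table.
\begin{center}
\begin{tabular}{l|l}
Type of load&Grade\\\hline
in a buffer run&$k$\\
in a bait run&$k-1$ if first, $k+1$ if last, and $k$ otherwise\\
unsettled&$k+1$ if $j=o_k$, and $k$ otherwise\\
settled&$\lceil\log_2c_j(\ell)\rceil$, which lies between $0$ and $k$
\end{tabular}
\end{center}
Infinite loads have phase and grade $\infty$.

\paragraph{Protocol.}
Let $\ve=1/(N+4)$ and fix numbers $0<\ve_0<\ve_1<\dots<\ve$. At a free load everyone pays $0$. At any other load $\ell$, the \emph{payers} of the machine are
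\[
\begin{cases}
\text{its last user}&\text{if $\ell$ is settled or $\ell-1$ is armed,}\\
\text{its last two users}&\text{if $\ell-1$ is settled,}\\
\text{its first and last users}&\text{otherwise.}
\end{cases}
\]
These cases are disjoint, since two consecutive loads cannot both be settled. If $\ell$ has grade $g$, each payer pays $2^{g+1}+v\ve$. Here $v\in\{1,2\}$ is the distance from $\ell$ to the end of its block if $\ell$ is unsettled, and $v=0$ otherwise. Each non-payer pays $\ve$ if $\ell$ is unsettled or infinite. Otherwise she pays $\ve_k$, where $k$ is the phase of $\ell$.

A payer always pays at least $1$, and her share alone covers the cost of the machine.

The idea is as follows. When the bait of phase $k$ is filled, its payer pays so much that she would rather start the bait of phase $k+1$. Once a bait is armed, it cannot coexist in equilibrium with a settled machine of a later phase. So cheap machines of late phases can be used only if the chain of baits has kept up with them, and then the payers of the baits force the early phases to be full. The buffers and spares ensure that an equilibrium exists for every number of users.

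\begin{theorem}\label{thm:freepoa}
For 2-step cost functions, the protocol has $\poa(S)\le273$ for every $S$.
\end{theorem}
\begin{proof}
Fix an equilibrium with load vector $x$ and $n$ users. If $n\le n_{-1}$ and some load is not free, then another machine has a free next load, and a payer would move there. So all payments are $0$ in this case. Assume $n>n_{-1}$, so that $\opt(n)\ge1$. No $x_j$ is infinite: since $\opt(n)<\infty$, a payer could otherwise move to a machine with a finite next load.

Let $g$ be the largest grade among the non-free loads $x_j$, attained on machine $j^*$. A payer of $j^*$ pays at least $2^{g+1}$. Any user at a free load or a load of smaller grade pays strictly less. Hence
\begin{equation}\label{eq:next}
\text{for every $j\ne j^*$, the load $x_j+1$ is not free and has grade at least $g$.}
\end{equation}
A grade exceeds its phase by at most $1$. So if $g\ge2$, then $x_j\ge L_j^{g-2}$ for all $j$, with strict inequality for $j^*$. By~\eqref{eq:opt},
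\begin{equation}\label{eq:lowopt}
\opt(n)\ge2^{g-2},
\end{equation}
and this also holds when $g<2$.

\begin{claim}\label{cl:phase}
Every non-free $x_j$ has phase at most $g+1$.
\end{claim}
\begin{proof}
Suppose that $x_r$ has phase $K\ge g+2$. Its grade is at most $K-2$, so it is settled and $1\le c_r(x_r)\le2^g$. Thus $g\ge0$ and $L_r^g<x_r\le U_r^g$, which means that phase $g$ is long.

We first show that no $x_j$ is armed. An armed load of grade at most $g$ has phase $k\le g+1<K$. Let $i$ be the last user of $j$, who is a payer. Let $i'$ be the second-to-last user of $r$, who pays $\ve_K$. If $i'\prec i$, then $i'$ can move to $j$, where she is a non-payer and pays $\ve_k<\ve_K$. If $i\prec i'$, then $i$ can move to $r$, where she is not among the last two users and pays at most $\ve<1$. Both cases contradict the equilibrium condition.

Now let $b=b_g$. The load $L_b^g=U_b^g$ has grade $g+1$. Every larger load of $b$ has cost above $2^g$ and phase at least $g+1$, so it is armed or has grade at least $g+1$. The other loads of the phase-$g$ run of $b$ are armed. Therefore $x_b\le L_b^{g-1}$.

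By~\eqref{eq:distinct}, $b$ is neither the bait nor the spare of phase $g-1$. Hence every non-free load of $b$ up to and including $L_b^{g-1}+1$ has grade at most $g-1$. It follows that $b\ne j^*$ and that $x_b+1$ violates~\eqref{eq:next}.
\end{proof}

We bound the payments of the payers according to the type of their load.

\emph{Settled loads.} The single payer pays less than $4c_j(x_j)$. The machines with settled loads of phase $k$, other than $o_k$, satisfy $x_j\le y_j^k$ and together cost at most $2^k$. The spare also costs at most $2^k$. By Claim~\ref{cl:phase}, these payers pay at most $4\sum_{k\le g+1}2^{k+1}\le32\cdot2^g$.

\emph{Bait and buffer loads.} Each phase has at most two such machines, each with at most two payers. Together they pay at most $4\sum_{k\le g+1}2^{\min\{k+1,g\}+1}\le32\cdot2^g$.

\emph{Unsettled loads.} The share of a payer strictly decreases along each block. If two machines had unsettled loads, a payer on the one with the weakly larger share would gain by joining the other. So there is at most one such machine, and its payers pay at most $4\cdot2^g+4\ve$.

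The non-payers pay at most $N\ve$ in total. By~\eqref{eq:lowopt} and $\opt(n)\ge1$, the sum of all payments is at most $68\cdot2^g+1\le273\,\opt(n)$.
\end{proof}

\begin{theorem}\label{thm:freestable}
The protocol for 2-step cost functions is stable.
\end{theorem}
\begin{proof}
Call a load $\ell$ of a machine \emph{$k$-good} if both of the following hold.
\begin{enumerate}
\item[(a)] The load $\ell$ is not unsettled, and it is free or has phase and grade at most $k$.
\item[(b)] The load $\ell+1$ is not free and has grade at least $k$. It is unsettled or has phase at least $k$.
\end{enumerate}
At a $k$-good load, payers pay at most $2^{k+1}$ and non-payers pay at most $\ve_k$. At the next load, payers pay at least $2^{k+1}$ and non-payers pay at least $\ve_k$.

\begin{claim}\label{cl:arrange}
Suppose that $|x|=|S|$, every $x_j$ is $k$-good, and at most one $x_j$ is armed. Then the game of $S$ has an equilibrium with load vector $x$.
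\end{claim}
\begin{proof}
Assign the users, in the order $\prec$, to the following positions:
\begin{enumerate}
\item the non-payer positions of all machines with settled loads;
\item all positions of the machine with an armed load, if there is one;
\item the payer positions of the machines with settled loads;
\item all positions of the remaining machines, one machine at a time.
\end{enumerate}
A non-payer cannot gain by moving. It remains to check that a payer who moves is again a payer. On a machine with a settled load she comes after all the present non-payers, so she is among the last two users. On the machine with an armed load she is last. On any other machine the present users are consecutive in $S$, so she is first or last. The load of such a machine is not armed, settled, or unsettled, so the payers at its next load are indeed the first and last users.
\end{proof}

The first load of a run of phase $k'$ is never settled. Its grade is at least $k'$, except in a bait run, where it is $k'-1$. This and the table of grades show that the following loads are $k$-good:
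\begin{itemize}
\item[(i)] the load $L_j^{k-1}$, unless $j$ is the bait of phase $k$;
\item[(ii)] every buffer, settled, or armed load of phase $k$;
\item[(iii)] if phase $k-1$ is long, the load of $o_{k-1}$ just before its last block of that phase.
\end{itemize}
The loads in (i) and (iii) are not armed.

Let $n=|S|$. If $n\le n_{-1}$, any profile with only free loads is an equilibrium. Otherwise, by~\eqref{eq:opt}, there is a $k\ge0$ with $n_{k-1}<n\le n_k$. In each case below we find a vector to which Claim~\ref{cl:arrange} applies.

\paragraph{Phase $k$ is short.}
Take any $x$ with $L^{k-1}\le x\le L^k$ and $|x|=n$. Its loads are $k$-good and none is armed.

\paragraph{Phase $k$ is long and $n<n_k$.}
Start from $L^{k-1}$. List the blocks of phase $k$ machine by machine, in increasing order on each machine, and add some prefix of this list. Raise $b_k$ to any armed load of its run, and add any initial part of the run of $u_k$. All loads are $k$-good, and only that of $b_k$ is armed. The possible numbers of users added to $b_k$ and $u_k$ together form an interval of at least three integers, and each block has length at most $3$. So every total from $n_{k-1}+1$ to $n_k-1$ is attainable.

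\paragraph{Phase $k$ is long and $n=n_k$.}
If phase $k+1$ is short, take $x=L^k$, whose loads are $(k+1)$-good by (i). Otherwise start from $L^k$ and remove the last block of $o_k$, of length $t\in\{2,3\}$. Add one user to $b_{k+1}$ and $t-1$ users to $u_{k+1}$. These three machines are distinct by~\eqref{eq:distinct}. By (i)--(iii), all loads are $(k+1)$-good, and only that of $b_{k+1}$ is armed.
\end{proof}

\subsection{Bounded Cost Functions}

\begin{corollary}\label{cor:beta}
For $\beta$-bounded cost functions there is a stable prior-free mechanism with PoA at most $273\beta$.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:freepoa} and~\ref{thm:freestable} to the 2-step functions $c_j'(\ell)=c_j(2\lceil\ell/2\rceil)$. The shares cover the original costs, and the optimum grows by a factor of at most $\beta$.
\end{proof}

The linear dependence on $\beta$ is necessary. Our proof sets many small machines against one large machine, in the spirit of the lower bound of~\cite{CGS17}. It allows the overcharge of a machine to depend on the identities of its users.

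\begin{theorem}\label{thm:lower}
Let $\beta\ge2$ and $\alpha<\beta/2$. There is a system with $\beta$-bounded cost functions in which every stable resource-aware mechanism has $\poa(S)>\alpha$ for some $S$.
\end{theorem}
\begin{proof}
Let $B=\lceil\beta\rceil$, $r=B^2+B$, and $T=B(B+r)$. There are $m$ small machines with cost $\beta^{\ell-1}$ at load $\ell\ge1$, where $m$ is sufficiently large. There is one large machine with cost $B\beta^{\max\{0,\ell-T\}}$ at load $\ell\ge1$. A small machine costs at least $1$ per user, and at least $\beta/2$ per user if it has two or more. The large machine costs at least $B(\ell-T)$ at load $\ell$.

Let $N=m2^m$, and suppose that a stable mechanism has $\poa(S)\le\alpha$ for all $S$. For each user $i$, let $J_i$ be the set of small machines $j$ with $\xi_{ij}(\{i\})\le B$. Some $m$ users have the same set $J_i=J$. We use only these users.

Suppose first that $|J|\le T+r$, and consider an equilibrium of all $m$ users. The total payment is at least $\beta/2$ per user, after excluding at most $T$ users of the large machine and the users who are alone on a machine of $J$. It is therefore at least $(\beta/2)(m-2T-r)$. For large $m$ this exceeds $\alpha m\ge\alpha\,\opt(m)$, a contradiction.

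Suppose next that $|J|>T+r$, and consider an equilibrium of $T+r$ users. Some machine of $J$ is empty, so everyone pays at most $B$. Since $\opt(T+r)\le B+r$, the total payment is less than $B(B+r)/2$. The large machine therefore has at most $T+(B+r)/2$ users, and the set $S'$ of users on small machines satisfies
\[
B^2/2=r-(B+r)/2\le|S'|\le T.
\]
Remove the users of the large machine. The remaining profile is an equilibrium for $S'$, because moves between small machines are unaffected and opening the large machine costs at least $B$. Its total payment is at least $|S'|\ge B^2/2>\alpha B$, whereas $\opt(|S'|)\le B$. This is again a contradiction.
\end{proof}

\appendix

\section{Additional Discussion}

\paragraph{Types of overcharging.}
In Section~\ref{sec:weighted}, as in~\cite{GPS21}, the amount collected by a machine depends on who uses it. In Section~\ref{sec:free} it depends only on the load, so that mechanism also respects the stricter form of overcharging used in~\cite{CGS17}. Under either form, a superconstant lower bound for capacitated constant costs in our setting must use machines of capacity one.

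\paragraph{Correlated arrivals.}
Corollary~\ref{cor:beta} covers every prior when the costs are bounded. Theorems~\ref{thm:stoc} and~\ref{thm:corr} cover all costs when the arrivals are independent or their number is known up to a constant factor. We do not know whether a constant expected PoA is possible when the prior and the costs are both unrestricted.

\end{document}
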